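\documentclass[a4paper,12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Spec}{Spec}

\title{Mori dream fibers and linear systems on the total space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
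Lee--Nagaoka proved that a projective fibration is a Mori dream morphism over a dense open subset of the base, provided that no countable union of proper closed subsets contains all the points with Mori dream fibers. We give a short proof of this theorem, in every characteristic. The required small modifications are constructed directly from linear systems on the total space. The proof uses no Cox rings, geometric invariant theory, Picard schemes, or Mori dream spaces over nonclosed fields.
\end{abstract}

\maketitle

\section{Introduction}

A Mori dream space in the sense of Hu--Keel is a projective variety whose movable cone is assembled from finitely many polyhedral cones of semiample classes, each living on a small $\Q$-factorial modification \cite[Definition 1.10]{HK}. The relative notion, a Mori dream morphism, was developed by Ohta \cite{Ohta}. We recall both in Definition \ref{def:mdm}. A surjective projective morphism $f\colon X\to T$ with $f_*\OO_X=\OO_T$ will be called a \emph{projective fibration}.

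Choi--Li--Zhou asked whether a projective fibration with a Zariski dense set of Mori dream fibers restricts to a Mori dream morphism over some nonempty open set \cite[Question 3.2]{CLZ}. Lee--Nagaoka found families of rational surfaces for which this fails \cite[Propositions 3.3 and 3.4]{LN}. They also showed that it holds when there are sufficiently many such fibers. In this paper, we give a simpler proof of the latter result.

\begin{theorem}[{\cite[Theorem 1.2]{LN}}]\label{thm:main}
Let $f\colon X\to T$ be a projective fibration of normal varieties over an algebraically closed field $k$ of any characteristic. Suppose that the fibers over the points of a set $S\subset T(k)$ are Mori dream spaces, and that no countable union of proper closed subsets of $T$ contains $S$. Then $X_U\to U$ is a Mori dream morphism for some nonempty open subset $U\subset T$.

This applies in particular when $T$ is a curve and uncountably many closed fibers are Mori dream spaces.
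\end{theorem}

As in \cite{LN}, we start from the standard fact that the geometric generic fiber $Y$ is isomorphic to a very general fiber, up to an isomorphism of ground fields. From there, the proof in \cite{LN} passes through the generic fiber over the nonclosed field $k(T)$. It uses Picard schemes to compare two definitions of a Mori dream space. It then applies Okawa's descent theorem \cite[Proposition 2.11]{Oka17}, which rests on the characterization of Mori dream spaces by Cox rings \cite[Proposition 2.9]{HK}. Finally, it spreads out the resulting modifications, maps, line bundles and sections, and shows that smallness and $\Q$-factoriality spread out as well.

We replace all of these steps by one construction on $X$. Intersect a chamber $\Nef(Y_i)$ of $\Mov(Y)$ with the space of classes that come from $X$. If the intersection has full dimension in that space, choose generators of it, two of which differ by a very ample divisor. Their linear systems define a birational map $X\dashrightarrow X_i$ and, at the same time, a morphism $Y_i\to X_i$. This morphism shows both that $X\dashrightarrow X_i$ is small after shrinking $T$ and that $X_i$ has the expected nef cone. The generators are Cartier on $X_i$ by construction, which gives $\Q$-factoriality. We never need $Y_i$ to be defined over $k(T)$.

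Several of the ideas have precedents. Recovering a model from the divisors in its chamber goes back to \cite{HK}, and is done without invariant theory, starting from finitely generated rings, in \cite{KKL}. Intersecting chambers with a subspace appears in Okawa's description of the fan of an image of a Mori dream space \cite[Theorem 1.2]{Oka16}, although there the image is shown to be a Mori dream space by means of Cox rings. Our treatment of vertical divisors, and the deduction of $\Q$-factoriality from a spanning set of Cartier divisors, are as in \cite[Lemma 3.5]{LN}. None of these results is assumed below.

Section \ref{sec:prelim} contains the definitions and two elementary lemmas on the geometric generic fiber. Section \ref{sec:main} contains the construction and the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mori dream spaces and Mori dream morphisms}
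Varieties are integral, divisors are Weil divisors, cones are convex, and $\dim\emptyset=-\infty$. An open subset is \emph{big} if its complement has codimension at least two. A birational map of normal varieties is \emph{small} if it identifies big open subsets of its source and target. Such a map identifies their divisors, their class groups, and the spaces of sections $H^0(D)\coloneqq H^0(\OO(D))$.

Let $g\colon Z\to B$ be a projective fibration of normal quasi-projective varieties over an algebraically closed field. Put $\Pic(Z/B)\coloneqq\Pic(Z)/g^*\Pic(B)$, and let $N^1(Z/B)$ be its quotient by the classes of degree zero on all curves contracted by $g$. The finite dimensional space $N^1(Z/B)_\R$ contains the nef cone $\Nef(Z/B)$ and the movable cone $\Mov(Z/B)$. The latter is generated by the \emph{$g$-movable} Cartier divisors, that is, those $D$ for which $g^*g_*\OO_Z(D)\to\OO_Z(D)$ is surjective on a big open subset.

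\begin{definition}[{\cite[Definition 3.1]{Ohta}, \cite[Definition 2.1]{LN}}]\label{def:mdm}
We call $g$ a \emph{Mori dream morphism} if
\begin{enumerate}[(1)]
\item $Z$ is $\Q$-factorial;
\item $\Pic(Z/B)_\Q=N^1(Z/B)_\Q$;
\item finitely many $g$-semiample divisors generate $\Nef(Z/B)$;
\item $\Mov(Z/B)=\bigcup_i\phi_i^*\Nef(Z_i/B)$ for finitely many small birational maps $\phi_i\colon Z\dashrightarrow Z_i$ over $B$, where each $Z_i\to B$ is a projective fibration satisfying (1)--(3).
\end{enumerate}
If $B$ is a point, we drop it from the notation and call $Z$ a \emph{Mori dream space}.
\end{definition}

We will use Kleiman's criterion: a rational class in the interior of $\Nef(Z/B)$ is $g$-ample, and conversely \cite[Chapter IV, \S4]{Kle}; see also \cite[Theorem 1.44]{KM}.

\subsection{Very general fibers}
From now on, $f\colon X\to T$ is a projective fibration of normal varieties over an algebraically closed field $k$. Put $F\coloneqq\overline{k(T)}$, and write $Z_F\coloneqq Z\times_T\Spec F$ for a $T$-scheme $Z$. The geometric generic fiber is $Y\coloneqq X_F$. To \emph{shrink} $T$ is to replace it by a nonempty affine open subset.

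The next lemma is well known, see \cite[Lemma 2.1]{Vial}, where it is credited to Totaro.

\begin{lemma}\label{lem:very-general}
If no countable union of proper closed subsets of $T$ contains $S\subset T(k)$, then $X_s\otimes_{k,\sigma}F\simeq Y$ over $F$ for some $s\in S$ and some field isomorphism $\sigma\colon k\to F$.
\end{lemma}

\begin{proof}
This is clear if $T$ is a point. Otherwise $S$ is uncountable, and hence so is $k$. The hypothesis survives shrinking, so we may assume that $T=\Spec R$ and that $X\subset\PP^N_R$ is defined by finitely many forms. Their coefficients generate a countable subring $R_0\subset R$. Choose $s\in S$ at which no nonzero element of $R_0$ vanishes. Evaluation at $s$ then embeds the countable field $K_0\coloneqq\operatorname{Frac}R_0\subset F$ into $k$. The algebraically closed fields $k$ and $F$ have the same uncountable cardinality, hence the same transcendence degree over $K_0$. Thus there is a $K_0$-isomorphism $\sigma\colon k\to F$. It takes the equations of $X_s$ to those of $Y$.
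\end{proof}

\subsection{Restriction of divisors}
Assume that $Y$ is normal and integral, and put $d\coloneqq\dim Y=\dim X-\dim T$. By generic flatness and the constructibility of the locus of geometrically integral fibers \cite[6.9.1 and 9.7.7]{EGA}, we may shrink $T$ so that
\begin{equation}\label{eq:setup}
T=\Spec R\text{ is smooth, $f$ is flat, and $X_t$ is integral for every scheme point $t\in T$.}
\end{equation}
For every $T$-scheme $Z$ of finite type,
\begin{equation}\label{eq:dim}
\dim Z\geq\dim Z_F+\dim T,\quad\text{with equality after shrinking $T$.}
\end{equation}
Indeed, equality holds for each irreducible component dominating $T$, and shrinking removes the other components.

The projection $u\colon Y\to X$ is flat, and $u^{-1}(X_{\mathrm{reg}})$ is big in $Y$ by \eqref{eq:dim}. A divisor $D$ on $X$ is Cartier on $X_{\mathrm{reg}}$, so its pullback to $u^{-1}(X_{\mathrm{reg}})$ determines a divisor $D_Y$ on $Y$.

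For a divisor $D$ on a normal variety, let $\Bs(D)$ be the closed set of points at which no global section generates the stalk of $\OO(D)$. Outside $\Bs(D)$, the sheaf $\OO(D)$ is invertible, and it is generated there by any set of module generators of $H^0(D)$. Since $T$ is affine, a Cartier divisor $D$ on $X$ is $f$-movable exactly when $X\setminus\Bs(D)$ is big.

\begin{lemma}\label{lem:restriction}
Assume \eqref{eq:setup}.
\begin{enumerate}[(1)]
\item Every divisor $D$ on $X$ satisfies
\[
H^0(Y,D_Y)=H^0(X,D)\otimes_RF\quad\text{and}\quad\Bs(D_Y)=u^{-1}\Bs(D).
\]
\item The kernel of $\Cl(X)\to\Cl(Y)$, $D\mapsto D_Y$, is $f^*\Pic(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaves $\OO_X(D)$ and $\OO_Y(D_Y)$ are the pushforwards of their restrictions to $X_{\mathrm{reg}}$ and $u^{-1}(X_{\mathrm{reg}})$. Pushforward commutes with flat base change \cite[III.9.3]{Har}. This gives first $u^*\OO_X(D)=\OO_Y(D_Y)$, and then the formula for $H^0$. As $\OO_{X,u(y)}\to\OO_{Y,y}$ is faithfully flat, a section generates $\OO_X(D)$ at $u(y)$ if and only if its pullback generates $\OO_Y(D_Y)$ at $y$. Applying this to module generators of $H^0(X,D)$ proves (1).

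Clearly $f^*\Pic(T)$ lies in the kernel. Conversely, let $D_Y\sim0$. Then $H^0(X,D)\neq0$ by (1), so we may take $D$ effective. Since $Y$ is projective, $D_Y=0$, and no component of $D$ dominates $T$. Let $E$ be any prime divisor not dominating $T$, let $e$ be its generic point, and put $t\coloneqq f(e)$. By flatness,
\[
1=\dim\OO_{X,e}=\dim\OO_{T,t}+\dim\OO_{X_t,e}.
\]
Thus $B\coloneqq f(E)$ is a prime divisor on the smooth variety $T$, and $e$ is the generic point of $X_t$. The same reasoning applies to every component of $f^*B$, so the integrality of $X_t$ gives $f^*B=E$. Hence $D$ is a pullback from $T$.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Construction of the small modifications}\label{subsec:construction}
In this subsection, we assume that $Y$ is a Mori dream space and that \eqref{eq:setup} holds. By Lemma \ref{lem:restriction}(2), we have an inclusion
\[
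V\coloneqq\bigl(\Cl(X)/f^*\Pic(T)\bigr)_\Q\ \subset\ \Cl(Y)_\Q=N^1(Y)_\Q.
\]
This finite dimensional subspace does not change when we shrink $T$, because divisors extend by taking closures.

Let $\psi_i\colon Y\dashrightarrow Y_i$, $0\leq i\leq r$, be the maps of Definition \ref{def:mdm}(4). Since $\Nef(Y)\subset\Mov(Y)$, we may include the identity as $\psi_0$. Let $W_i$ be a common big open subset of $Y$ and $Y_i$, with $W_0=Y$. For a divisor $D$ on $X$, write $D_{Y_i}$ for the strict transform of $D_Y$. Set
\[
C_i\coloneqq V_\R\cap\psi_i^*\Nef(Y_i),\qquad
I\coloneqq\{\,i\mid C_i\text{ has nonempty interior in }V_\R\,\}.
\]
Each $C_i$ is a rational polyhedral cone containing no line, since this is true of $\Nef(Y_i)$. If $[D]\in C_i$, then $D_{Y_i}$ is semiample: by conditions (2) and (3) for $Y_i$, it is $\Q$-linearly equivalent to a nonnegative rational combination of semiample divisors. Finally, $0\in I$, because an $f$-ample divisor restricts to an ample divisor on $Y$.

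\begin{lemma}\label{lem:construction}
Let $i\in I$. After shrinking $T$, there is a normal variety $X_i$, projective over $T$, with the following properties.
\begin{enumerate}[(a)]
\item The $T$-schemes $X$ and $X_i$ have a common big open subset $X^\circ$.
\item The cone $C_i$ is generated by finitely many divisors whose strict transforms on $X_i$ are Cartier and globally generated.
\item One has $u(W_i)\subset X^\circ$, and $u|_{W_i}$ extends to a $T$-morphism $h\colon Y_i\to X_i$.
\end{enumerate}
For $i=0$, one can take $X_0=X^\circ=X$.
\end{lemma}

\begin{proof}
Fix an embedding $X\subset\PP^N_T$, with hyperplane divisor $H$. Choose a divisor $D_1$ whose class is in the interior of $C_i$. After replacing $D_1$ by a multiple, the class of
\[
D_0\coloneqq D_1+H
\]
also lies in $C_i$. Complete these to divisors $D_0,\dots,D_n$ generating $C_i$. Multiplying $H$ and all the $D_j$ by one positive integer, and changing the embedding accordingly, we may assume that every $D_{j,Y_i}$ is Cartier and globally generated. Then $\Bs(D_{j,Y})$ is disjoint from $W_i$, so Lemma \ref{lem:restriction}(1) gives
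\[
u(W_i)\subset X^\circ\coloneqq X\setminus\bigcup_j\Bs(D_j).
\]

Choose finite generating sets $\Sigma_j$ of the $R$-modules $H^0(X,D_j)$. We include in $\Sigma_0$ all products $x_at$, where $x_0,\dots,x_N$ are the coordinates of $\PP^N_T$ and $t\in\Sigma_1$. These sets define a $T$-morphism
\[
\iota\colon X^\circ\longrightarrow P\coloneqq\PP^{N_0}_T\times_T\dots\times_T\PP^{N_n}_T.
\]
The products $x_at$ have no common zero on $X^\circ$, and they already define an immersion, namely $X^\circ\hookrightarrow\PP^N_T\times_T\PP^{N_1}_T$ followed by the Segre embedding. Hence $\iota$ is an immersion. Let $X_i$ be the normalization of the closure of $\iota(X^\circ)$. It is projective over $T$, and it contains the normal variety $X^\circ$ as an open subset.

By Lemma \ref{lem:restriction}(1), the set $\Sigma_j$ spans $H^0(Y,D_{j,Y})=H^0(Y_i,D_{j,Y_i})$, so it has no common zero on $Y_i$. The same sections therefore define a $T$-morphism $Y_i\to P$, which extends $\iota\circ u|_{W_i}$. Since $W_i$ is dense in $Y_i$ and dominates $X^\circ$, this morphism maps $Y_i$ dominantly to the closure of $\iota(X^\circ)$. As $Y_i$ is normal, it lifts to $h\colon Y_i\to X_i$. This proves (c).

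Consider the induced $F$-morphism $h_F\colon Y_i\to(X_i)_F$. On $W_i$, it is the inclusion $W_i\subset X^\circ_F\subset(X_i)_F$. Both of these open subsets are dense: the first because $X^\circ_F\subset Y$ is irreducible, and the second because $(X_i)_F\to X_i$ is flat. Since $Y_i$ is proper, $h_F$ is surjective. Consequently,
\[
(X\setminus X^\circ)_F\subset Y\setminus W_i,
\qquad
(X_i\setminus X^\circ)_F\subset h_F(Y_i\setminus W_i).
\]
Both right-hand sides have dimension at most $d-2$. By \eqref{eq:dim}, after shrinking $T$, the subset $X^\circ$ is big in both $X$ and $X_i$. This proves (a). The pullback to $X_i$ of $\OO(1)$ from $\PP^{N_j}_T$ is globally generated and restricts to $\OO(D_j)$ on the big open subset $X^\circ$, which proves (b).

If $i=0$, then $(X\setminus X^\circ)_F$ is empty, so $X^\circ=X$ after shrinking. Then $X^\circ$ is proper over $T$, and hence equal to $X_0$.
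\end{proof}

Properties (a)--(c) persist under further shrinking, since $h$ maps $Y_i$ into the generic fiber. We now show that they determine the nef cone of $X_i$.

\begin{lemma}\label{lem:nef}
Let $i\in I$, and let $X_i$ satisfy (a)--(c) of Lemma \ref{lem:construction}. Then $g\colon X_i\to T$ is a projective fibration satisfying (1)--(3) of Definition \ref{def:mdm}. Moreover, strict transform identifies $N^1(X_i/T)_\Q$ with $V$ and $\Nef(X_i/T)$ with $C_i$.
\end{lemma}

\begin{proof}
By (a), we have $H^0(X_i,\OO_{X_i})=H^0(X,\OO_X)=R$, so $g$ is a projective fibration. Also by (a), $(\Cl(X_i)/g^*\Pic(T))_\Q=V$. The Cartier divisors in (b) span this space, because $C_i$ has nonempty interior. Hence $X_i$ is $\Q$-factorial and $\Pic(X_i/T)_\Q=V$.

Let $C'\subset V_\R$ be the preimage of $\Nef(X_i/T)$ under the surjection $V_\R\to N^1(X_i/T)_\R$. By (b), $C_i\subset C'$. Conversely, a rational point in the interior of $C'$ is $g$-ample by Kleiman's criterion. Since $T$ is affine, a positive multiple of it is the class of a divisor $D$ on $X$ whose strict transform defines a globally generated line bundle $L$ on $X_i$. By (c), the globally generated line bundle $h^*L$ agrees with $\OO_{Y_i}(D_{Y_i})$ on the big open subset $W_i$, and hence on $Y_i$. Thus $D_{Y_i}$ is nef, that is, $[D]\in C_i$. The rational interior points are dense in $C'$ and $C_i$ is closed, so $C'=C_i$.

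In particular, the kernel of $V_\R\to N^1(X_i/T)_\R$ lies in $C_i$. Since $C_i$ contains no line, this kernel is zero. This gives condition (2) and $\Nef(X_i/T)=C_i$. Condition (3) now follows from (b).
\end{proof}

\subsection{The geometric generic fiber}
For uncountable $k$, the following statement is \cite[Proposition 3.6]{LN}. Here $k$ may be any algebraically closed field.

\begin{proposition}\label{prop:generic}
If the geometric generic fiber $Y$ of $f$ is a Mori dream space, then $X_U\to U$ is a Mori dream morphism for some nonempty open subset $U\subset T$.
\end{proposition}

\begin{proof}
We use the notation of Subsection \ref{subsec:construction}. Shrink $T$ so that \eqref{eq:setup} holds and Lemma \ref{lem:construction} provides a small birational map $\phi_i\colon X\dashrightarrow X_i$ for every $i\in I$, with $\phi_0$ the identity. By Lemma \ref{lem:nef}, every $X_i\to T$, and in particular $f$ itself, satisfies (1)--(3) of Definition \ref{def:mdm}. The same lemma gives $N^1(X/T)_\R=V_\R$ and $\phi_i^*\Nef(X_i/T)=C_i$. Condition (4) will therefore follow from
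\[
\Mov(X/T)\ \subset\ V_\R\cap\Mov(Y)\ =\ \bigcup_{i\in I}C_i\ \subset\ \Mov(X/T).
\]

The first inclusion holds because an $f$-movable Cartier divisor restricts to a movable divisor on $Y$, by Lemma \ref{lem:restriction}(1) and \eqref{eq:dim}.

For the equality, note that $V_\R\cap\Mov(Y)=\bigcup_{i=0}^rC_i$ is convex, and that it has nonempty interior because $0\in I$. The cones $C_i$ with $i\notin I$ lie in finitely many proper subspaces of $V_\R$. Hence the closed set $\bigcup_{i\in I}C_i$ is dense in $V_\R\cap\Mov(Y)$, and so equals it.

For the last inclusion, take one of the generators of $C_i$ in Lemma \ref{lem:construction}(b). A positive multiple of it is Cartier on $X$. This multiple has no base point on the big open subset shared by $X$ and $X_i$, so it is $f$-movable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:very-general}, $Y$ is obtained from a fiber $X_s$ with $s\in S$ by an isomorphism of ground fields. Hence $Y$ is a Mori dream space, and Proposition \ref{prop:generic} gives the required open subset $U$. On a curve, a countable union of proper closed subsets is a countable set, which proves the last assertion.
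\end{proof}

\end{document}
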